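\documentclass[11pt]{amsproc}
\usepackage{amssymb}
\usepackage{amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\numberwithin{equation}{section}

\begin{document}
\title[Facial Thue choice index via a forbidding game]{On the facial Thue choice index via a forbidding game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An edge colouring of a plane graph is \emph{facial nonrepetitive} if no path running along the boundary of a face carries the same sequence of colours on its two halves. Przyby\l o showed that such a colouring can be chosen from arbitrary lists of size $12$, and Gon\c{c}alves, Montassier and Pinlou lowered this number to $10$. We prove that lists of size $7$ suffice for every plane graph. This is also below the bound of $8$ known for colourings without lists. Our proof is deterministic and does not use a computer. We order the edges so that each face can protect itself by forbidding at most three colours whenever one of its edges is coloured.
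\end{abstract}

\maketitle

\section{Introduction}
A \emph{square} of period $h$ is a word of the form $x_1\ldots x_hx_1\ldots x_h$, and a word is \emph{nonrepetitive} if no block of its consecutive letters is a square. Thue~\cite{Thue} constructed arbitrarily long nonrepetitive words over three letters. In the list version of his problem every position has its own set of admissible letters. Grytczuk, Przyby\l o and Zhu~\cite{GPZ} showed that sets of size $4$ are enough, and Grytczuk, Kozik and Micek~\cite{GKM} reproved this by entropy compression. Recently Rosenfeld~\cite{Rosenfeld} reached the optimal size $3$ with the aid of a computer.

We study the analogous question for plane graphs, which are finite and simple throughout. A \emph{facial path} is a path which is a segment of a boundary walk of some face. An edge colouring is \emph{facial nonrepetitive} if the colours along each facial path form a nonrepetitive word. The \emph{facial Thue chromatic index} $\pi'_f(G)$ is the least number of colours in such a colouring of $G$. The \emph{facial Thue choice index} $\pi'_{fl}(G)$ is the least $k$ for which such a colouring can be chosen from any lists of size $k$ assigned to the edges. Clearly $\pi'_f(G)\leq\pi'_{fl}(G)$.

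Havet, Jendrol', Sot\'ak and \v{S}krabul'\'akov\'a~\cite{Havet} proved that $\pi'_f(G)\leq 8$. Their colouring also takes care of facial trails, which we do not consider. For lists, Schreyer and \v{S}krabul'\'akov\'a~\cite{SS} obtained the bound $291$ from the Local Lemma, and Przyby\l o~\cite{Przybylo} obtained $12$ by entropy compression. Gon\c{c}alves, Montassier and Pinlou~\cite{GMP} combined the latter method with a careful choice of the next edge to be coloured. Their bound $\pi'_{fl}(G)\leq 10$ is, to our knowledge, the best so far. We prove the following.

\begin{theorem}\label{main}
Every plane graph $G$ satisfies
$$\pi'_f(G)\leq\pi'_{fl}(G)\leq 7.$$
\end{theorem}

In place of entropy compression we use a game in which one player forbids a few letters and the other picks any remaining one. We win it with potential functions of the kind used by Erd\H{o}s and Selfridge~\cite{ES} and, for words, by Miller~\cite{Miller}. The closest earlier work is \cite[Theorem~1.3 and Section~3]{Rosenfeld}, where the same game is won, by a potential argument and with only two forbidden letters, for a word growing in one direction from the empty word. We do not rely on that result. Our words must grow in both directions, close up into cycles and run into words coloured earlier, and we show that three forbidden letters are enough for all of this.

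Theorem~\ref{main} is proved in the second section, first for $2$-connected graphs and then in general. The third section discusses what remains open.

\section{The Strategy}

\subsection{General description}
The edges will be coloured one at a time and never recoloured. Before an edge is coloured, at most three colours are forbidden on behalf of each of its two sides, so a list of size $7$ still contains an available colour.

From the point of view of one face this is the following game. The positions of a word are coloured in a prescribed order. At each step we forbid at most three colours, and an opponent picks any other colour. The phrase ``we can ensure'' always refers to a strategy in this game. The colours of the coloured neighbours of the current position are always among the forbidden ones. We write $g$ for the number of positions still to be coloured, including the current one.

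\subsection{Runs and patterns}
Let $w[i]$ be the $i$-th letter of a word $w$ counted from the right. The \emph{run} $m_h$ of period $h$ at the right end of $w$ is the largest $m\geq0$ such that $w[i+h]$ exists and equals $w[i]$ for all $1\leq i\leq m$. Runs at the left end are defined symmetrically. The period $h$ is \emph{live} if $m_h\geq1$. Appending a letter $c$ increases $m_h$ by one if $c=w[h]$, and resets it to $0$ otherwise. We say that $w$ \emph{has period} $h$ if any two of its letters at distance $h$ are equal.

For a sequence $\ell=(\ell_h)_{h\geq2}$ with $\ell_h\leq h$, an end of a word is an \emph{$\ell$-end} if $m_h<\ell_h$ there for all $h\geq2$. Apart from the \emph{trivial} sequence $\ell_h=h$, we use
\begin{align*}
\beta_h&=1 \quad (h\leq3), & \beta_h&=\lceil h/2\rceil \quad (h\geq4),\\
\lambda_h&=h \quad (h\leq7), & \lambda_h&=\beta_h+3+\lfloor h/24\rfloor \quad (h\geq8),\\
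\mu_h&=h \quad (h\leq17), & \mu_h&=h-1-\lfloor h/8\rfloor \quad (h\geq18).
\end{align*}
These are nondecreasing, $\beta_h\leq\lambda_h\leq\mu_h\leq h$, and $\sum_{h\geq8}2^{-\lambda_h}\leq 3/128$. A word is \emph{good} if it is nonrepetitive, one of its ends is a $\beta$-end and the other is a $\lambda$-end. For a given end of a word put
$$\Phi_\ell=\sum_{h\ \mathrm{live}}2^{m_h-\ell_h}.$$

\begin{observation}\label{obs}
Let $w$ be nonrepetitive.
\begin{itemize}
\item[(a)] If $h<h'$, then $\min\{m_h,m_{h'}\}<h'-h$. In particular, two consecutive periods are never both live.
\item[(b)] If $h$ is live, then $h+1$ is not live after appending a letter other than $w[1]$.
\item[(c)] Suppose that letters are appended on the right, each different from its predecessor, and that the right end is an $\ell$-end after every step. Then the word stays nonrepetitive, and its left end stays an $\ell$-end if it was one.
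\end{itemize}
\end{observation}

\begin{proof}
If (a) failed, the suffix of length $h'-h$ would have two adjacent copies. In (b) we have $w[h+1]=w[1]$. In (c), a new square of period $h$ would give $m_h\geq h$ at the right end. Moreover, at the moment when a run at the left end reaches $\ell_h$, the whole word has period $h$, so the run at the right end equals $\ell_h$ too.
\end{proof}

A \emph{pattern} is a set of future positions, each with a required colour which is known by the time that position is coloured. It \emph{occurs} if all its requirements are met, and it \emph{starts} at its first position. If it has $k$ positions, and skips $f$ positions between the first and the last of them, then its \emph{cost} is $2^{-k}(3/2)^f$. A pattern consisting of the last $k$ positions is \emph{final of length $k$}. Patterns which do not fit into the available positions, or which refer to nonexistent letters, are ignored.

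\subsection{The potential}
Let $\ell$ be $\lambda$, $\mu$ or the trivial sequence. Suppose that $N$ letters are to be appended to a nonrepetitive word $w$, and let $0\leq q\leq N$. The resulting word $W$ will be followed by a nonempty word $a=a_1a_2\ldots$, which is known at all steps with $g\leq\max\{q,2\}$. For $q=0$ we take a dummy letter as $a$. Some patterns are announced, each before its first position is coloured. Some of those starting at the first step are declared \emph{initial}.

The \emph{load} of a step is the total cost of the noninitial patterns starting there, plus the sum of $2^{-\ell_h}$ over all $h$ such that $\ell_h<h$, $\ell_h\leq g$ and $h$ is at most the current length of the word.

\begin{lemma}\label{master}
Assume that
\begin{itemize}
\item[(i)] $\Phi_\ell$ at the right end of $w$, plus the cost of the initial patterns, is less than $1$;
\item[(ii)] the load of every step is at most $1/8$, and at most $3/32$ if $g=5\leq q$.
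\end{itemize}
Then we can ensure that the word stays nonrepetitive, that its right end is an $\ell$-end after every step, that no announced pattern occurs, and that $Wa$ has no square of period $h\leq q$ with between $1$ and $h$ letters in $a$.
\end{lemma}

\begin{proof}
We write $w$ for the current word. At the last step we forbid $a_1$, which settles the case $h=1$ of the last assertion. For $2\leq h\leq q$ and $1\leq i\leq h$, a square of period $h$ with $i$ letters in $a$ is described by a final pattern $P_{h,i}$ of length $h$. Its first $i$ positions spell $a_1\ldots a_i$, and each of the others repeats the letter $h$ places before it. We add these patterns to the announced ones, but not to the load. A colour is \emph{fatal} if it makes a pattern occur or makes some $m_h$ reach $\ell_h$. If $N=1$, then (i) leaves at most one fatal colour and we are done.

Define
$$
\begin{array}{c|ccc}
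 & g=2 & g=3 & g\geq4\\ \hline
A_g & 1&2&5\cdot2^{g-4}\\
B_g & 1&1&2^{g-3}\\
C_g & 2&3&3\cdot2^{g-3}\\
\sigma_g & &1&\lceil g/2\rceil
\end{array}
$$
For $g\geq2$ the \emph{potential} $\Psi$ is the sum of the following weights.
\begin{itemize}
\item The runs $m_2=1$, $m_3=1$ and $m_3=2$ weigh $A_g$, $B_g$ and $C_g$, respectively. At most one of them is present.
\item A live period $h\geq4$ with $\ell_h-m_h\leq g$ weighs $2^{g-\ell_h+m_h}$.
\item Consider a pattern which is initial or has already started, and whose requirements have been met so far. It weighs $2^{g-k}(3/2)^f$, where $k$ and $f$ count its own and its skipped positions still ahead. As an exception, if $g<q$ and $w[1]=a_1$, then the $g+1$ patterns $P_{g+1,i}$, which have just started, weigh $\sigma_{g+1}$ together.
\end{itemize}
By (i), initially $\Psi<2^g$. Suppose that this holds at the current step.

\emph{The case $g\geq3$.} For $c\neq w[1]$ let $\Psi(c)$ be the potential after appending $c$, where a run or pattern that makes $c$ fatal weighs $2^{g-1}$. We bound the sum of $\Psi(c)$ over any three such colours. A run is continued by only one colour, and so is a pattern, unless it skips the current position. Hence the live periods $h\geq4$ and the nonexceptional patterns contribute at most their present weights. The runs and noninitial patterns starting now contribute at most
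$$\nu=A_{g-1}+B_{g-1}+(2^{g-3}-1)+\sigma_g+2^g\cdot\mathrm{load},$$
where $\sigma_g$ is omitted if $g>q$, and $2^{g-3}-1=\sum_{h=4}^g2^{g-h}$. For $g=3,4,5$ this is at most $1+1+0+1+1$, $2+1+1+2+2$ and $5+2+3+6$, respectively. For $g\geq6$ it is at most $15\cdot2^{g-5}-1+\lceil g/2\rceil$. Thus $\nu\leq2^{g-1}$.

Each remaining contribution is partly paid for by terms of $\nu$ which are then absent. A live period $h$ does not start anew, and by Observation~\ref{obs}(b) neither does $h+1$. So the cases $m_2=1$, $m_3=1$ and $m_3=2$ are covered by the inequalities
\begin{gather*}
2^{g-1}\leq A_g+A_{g-1}+B_{g-1},\qquad C_{g-1}\leq B_g+B_{g-1},\\
2^{g-1}\leq C_g+B_{g-1}+\lfloor2^{g-4}\rfloor.
\end{gather*}
If $g<q$ and $w[1]=a_1$, then no $P_{g,i}$ can start, and the patterns $P_{g+1,i}$ contribute at most $g+1$. This equals $\sigma_{g+1}+\sigma_g$ for $g\geq4$, and exceeds it by one for $g=3$.

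Except in that last situation, the sum is at most $\Psi+\nu<3\cdot2^{g-1}$. So at most two colours $c\neq w[1]$ have $\Psi(c)\geq2^{g-1}$, and we forbid them.

If $g=3<q$ and $w[1]=a_1$, then the sum is less than $13$. There are at most two fatal colours, as three would require $\Psi\geq2+4+4$. Since a fatal colour has $\Psi(c)\geq4$, at most two colours are fatal or have $\Psi(c)\geq5$, and we forbid them. We then reach $g=2$ with $\Psi<5$ and $w[2]=a_1$.

\emph{The case $g=2$.} For $c\neq w[1]$ let $T(c)=2$ if $c$ is fatal. Otherwise let $T(c)+2$ be the number of colours which have to be forbidden at the last step, namely $c$, $a_1$ and the fatal ones. It suffices to show that the sum of $T$ over any three colours is less than $6$. Each run of period at least $3$, and each nonexceptional pattern counted in $\Psi$, adds at most its weight to this sum. There remain the period $2$ and the patterns $P_{2,i}$, $P_{3,i}$.

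Let $w[1]\neq a_1$, so that no $P_{3,i}$ can occur. The colour $w[2]$ makes $w[1]$ fatal at the last step, and is itself fatal if $m_2=1$. It thus adds $1+m_2$. The colour $a_1$ makes at most $w[1]$ and $a_2$ fatal, but then the two neighbours of the last position agree, so it adds at most $1$. The sum is therefore at most $\Psi+2<6$. If $w[2]=a_1$, these two additions amount together to at most $1+m_2$, so $\Psi<5$ is enough.

Let $w[1]=a_1$. Then no $P_{2,i}$ can start, and $w[1]$ is forbidden at the last step anyway. If $m_2=0$, only the patterns $P_{3,i}$ add anything, at most $3=\sigma_3+2$ in total. If $m_2=1$, the period $2$ adds $2$, while $P_{3,1}$ cannot occur because it now requires the colour $w[3]=w[1]$. The total is then at most $4=A_2+\sigma_3+2$. If $q<3$, the total is at most $2$. In each case the sum is at most $\Psi+2<6$.
\end{proof}

\subsection{Preparing an end and closing a cycle}

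\begin{lemma}\label{prepare}
If $z_1,\ldots,z_p$ are coloured in this order, we can ensure that $z_1\ldots z_p$ is nonrepetitive, its right end is a $\beta$-end, and $\Phi_\lambda\leq25/64$ at its left end.
\end{lemma}

\begin{proof}
We make the first four letters distinct, which settles $p\leq4$. If $p\geq8$, we also forbid $z_1,z_3,z_4$ at the fifth step. At the sixth step we then forbid $z_1,z_5,z_3$ if $z_5=z_2$, and $z_1,z_5,z_4$ otherwise. After this opening, either no period is live, or $g\geq2$ and there is a single live period $h\leq4$, with $m_h=1$.

We avoid two families of patterns. For $h\geq4$, a final pattern of length $\beta_h$ says that $m_h\geq\beta_h$ at the end of the game. For $h\geq5$, a pattern says that $z_{h+1}\ldots z_{h+5}=z_1\ldots z_5$. At the last step we forbid the three preceding letters. These measures also exclude all squares ending at the last position.

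Let $u_0=u_1=1$ and $u_g=u_{g-1}+u_{g-2}$. Let $\tau_1=0$, $\tau_2=1$ and $\tau_g=u_{g-3}$ for $g\geq3$. We use a new potential $\Psi$. The run $m_2=1$ weighs $\tau_g$. A live period $h\geq3$ with $h-m_h<g$ weighs $u_{g-h+m_h}$. A started pattern whose requirements have been met so far weighs $u_j$, where $j$ is the number of positions after its last one. After the opening, $\Psi<u_g$.

At a step with $g\geq2$, the runs and patterns which start contribute at most
$$\nu=\tau_{g-1}+\sum_{i=1}^{g-3}u_i+|\{h\geq4:\beta_h=g\}|+u_{g-5},$$
where the last term is omitted for $g<5$. For $g=2,3,4$ this is $1,3,4$. For $g\geq5$ it is $u_{g-4}+(u_{g-1}-2)+2+u_{g-5}$. In all cases $\nu=3u_{g-1}-u_g$. If $m_2=1$, the completed square counts as $u_{g-1}$. This is paid for by $\tau_g$ and the absent terms of $\nu$, namely $\tau_{g-1}$ and, for $g\geq4$, also $u_{g-3}$. Every other weight passes unchanged to one colour. So the new potentials sum to less than $3u_{g-1}$ over any three colours other than the last letter, and we can maintain $\Psi<u_g$. For $g=1$ this means that no pattern can occur.

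Now consider the left end. If $p\leq7$, only the periods $4,5,6$ can be live. We have $m_5\leq2$, $m_6\leq1$, and $m_4\leq2$ because the right end is a $\beta$-end. By Observation~\ref{obs}(a), $\Phi_\lambda\leq9/32$. If $p\geq8$, all live periods are at least $6$ and all runs are at most $4$. Each of the pairs $\{6,7\},\{8,9\},\ldots$ contains at most one live period. The pairs from $\{10,11\}$ on contribute at most $1/8$ in total. The first two contribute at most $1/8$ each, unless $m_6=4$. In that case $m_8\leq1$ and $m_9\leq2$, so they contribute at most $1/4+1/64$.
\end{proof}

A word $a_1\ldots a_n$ is built \emph{in two phases} if we first colour $a_p,a_{p-1},\ldots,a_1$ and then $a_{p+1},\ldots,a_n$. The cases $p=0$ and $p=1$ give the same order.

\begin{lemma}\label{two}
Let $a_1\ldots a_n$ be built in two phases. Forbidding nothing at the first step, we can ensure whichever we choose of the following.
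\begin{itemize}
\item[(a)] The word is good, with a $\beta$-end at $a_1$.
\item[(b)] Provided that $p\leq n/2$, the word read cyclically has no square of length less than $n$.
\end{itemize}
\end{lemma}

\begin{proof}
If $p<4$, we make the first four coloured letters distinct and proceed as if $p=4$. This settles $n\leq4$. It also settles (b) for $n=5$, since the last letter differs from its neighbours and creates at most one pair of equal letters. For $p\geq4$ we play the first phase by Lemma~\ref{prepare}.

For $h\geq4$ let $R_h$ be the pattern saying that $a_{h+i}=a_i$ for all $i\leq\beta_h$. If $h<p$, it can still occur only when $a_1\ldots a_p$ has period $h$, and then it has $h+\beta_h-p\geq1$ positions left. Such periods are not consecutive, so these numbers differ by at least $3$. We declare these patterns initial; they cost at most $4/7$. If $p=4$, we declare $R_4$ initial, at cost $1/4$. As $25/64+4/7<1$, condition (i) of Lemma~\ref{master} holds. Every other $R_h$ has $h\geq5$, starts at $a_{h+1}$, and costs $2^{-\beta_h}\leq1/8$.

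For (a), apply Lemma~\ref{master} with $\ell=\lambda$ and $q=0$. The load at $a_{h+1}$ is at most $1/8$ for $h\leq7$, and at most $1/16+3/128$ for $h\geq8$.

For (b), let $n\geq6$, let $\ell$ be trivial, and take $q=\lceil n/2\rceil-1\leq n-p$ and $a=a_1\ldots a_q$. We use $R_h$ only for $h\leq q$, and the noninitial ones start when $g=n-h>q$. For every $4\leq h\leq q$ with $a_{h+1}=a_1$ we add the final pattern of length $\lfloor h/2\rfloor+1$ which spells $a_{\beta_h}\ldots a_h$. Such periods are not consecutive, so these lengths are distinct, and they lie between $3$ and $q$. Thus (ii) holds.

A cyclic square of period $h\leq q$ in the resulting word must consist of its last $j\geq1$ letters and its first $2h-j\geq1$ letters. Lemma~\ref{master} excludes $j\geq h$. If $j<h$, then $1\leq h-j\leq m_h<\beta_h$ at the left end. Hence $h\geq4$ and $j\geq\lfloor h/2\rfloor+1$, so one of the added patterns occurs, a contradiction.
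\end{proof}

\subsection{Ordering the edges}
Let $B$ be a $2$-connected plane graph, and let $s\neq t$ be vertices of its outer cycle. We use the following standard facts on bipolar orientations~\cite{RT,TT}. The graph $B$ has an acyclic orientation whose only source is $s$ and whose only sink is $t$. In such an orientation each face is bounded by two directed paths with common ends, called its \emph{sides}. Moreover, the inner faces can be listed so that the face on the left of an inner edge always precedes the face on its right.

A \emph{shuffle} of two directed paths is a linear order of their edges which increases along both paths.

\begin{lemma}\label{order}
Choose any shuffle of the two sides of each inner face of $B$. Then some linear order of $E(B)$ extends all these shuffles and increases along both outer sides. If one outer side is a single edge which is first in the shuffle of its inner face, then this edge may be taken first.
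\end{lemma}

\begin{proof}
Start with the left outer side, ordered from $s$ to $t$, and add the inner faces as listed above. We keep the order increasing along the right boundary of the part built so far. This boundary consists of the edges whose left face has been added (or is the outer face) and whose right face has not. It therefore contains the left side of the next face.

Insert the edges of the right side of that face in their own order. Each goes immediately before the next edge of the left side in the shuffle, or immediately after the last edge of the left side if there is no next one. The old edges keep their relative order, and the new right boundary is increasing. Finally, an edge as in the last assertion belongs to only one shuffle, so it can be moved to the front.
\end{proof}

This already proves Theorem~\ref{main} for $2$-connected graphs. Take $st$ to be an outer edge, and let every face have a shorter side coloured before its other side. By Lemma~\ref{order} one order of the edges suits all the faces. Each face then plays as in Lemma~\ref{two}(b).

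\subsection{Restarting and joining words}
Cut vertices require three more tools. The first allows us to apply Lemma~\ref{master} at any $\lambda$-end.

\begin{lemma}\label{restart}
If one letter is appended at a $\lambda$-end of a nonrepetitive word, we can ensure that $\Phi_\mu<1$ at the new end.
\end{lemma}

\begin{proof}
For $h\geq2$ let $c_h=0$ if $h-1$ is live, and $c_h=2^{m_h+1-\mu_h}$ otherwise. The new values of $\Phi_\mu$, summed over all colours other than the last letter, give at most $\sum c_h$. So it is enough to prove that $\sum c_h<3$. We use Observation~\ref{obs}(a) throughout.

The periods $h\geq12$ with $m_h\leq6$ contribute at most $\sum_{h\geq12}2^{7-\mu_h}<0.07$. The other periods $h\geq12$ are at least $8$ apart and satisfy $c_h\leq2^{\lambda_h-\mu_h}$. The difference $\mu_h-\lambda_h$ is at least $3$, $4$ and $6$ on the intervals $[12,19]$, $[20,27]$ and $[28,35]$, respectively, and at least $h/3-9/2$ beyond them. These periods thus contribute less than $0.21$, and $\sum_{h\geq12}c_h<0.28$.

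We have $c_2+c_3\leq1$ unless $m_3=2$. In that case $c_2+c_3=3/2$, $c_4=0$ and $m_5\leq1$.

Suppose that $m_6=5$ or $m_7=6$. Then $m_4\leq2$ and $m_5\leq1$, so $c_4+c_5\leq1/2$, while $c_6+c_7\leq33/32$. If $m_3=2$, then $c_5+c_6+c_7\leq9/8$. Thus $c_2+\ldots+c_7\leq21/8$. For $8\leq h\leq11$ we have $m_h<h-6$, so $c_h\leq1/64$. The total is less than $21/8+1/16+0.28<3$.

Otherwise $c_6+c_7\leq17/32$. If $m_3=2$, then $c_4+\ldots+c_7\leq21/32$. In general the latter sum is at most $1+3/32$ if $m_4=3$, at most $9/8+1/32$ if $m_5=4$, and at most $5/8+17/32$ in the remaining case. Thus $c_2+\ldots+c_7\leq69/32$. At most one $h\in[8,11]$ has $m_h\geq3$, and the others have $c_h\leq2^{3-h}$. Hence $c_8+\ldots+c_{11}$ is at most $1/2+3/256$ if that period is $8$ or $9$, and at most $1/4+1/16$ otherwise. The total is less than $69/32+0.52+0.28<3$.
\end{proof}

Return to the setting of Lemma~\ref{master}. Let $y$ consist of the last $q$ letters of $W$, and let $a=a_1\ldots a_p$ be nonrepetitive. We describe two families of patterns.

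For each period $h$ which is live at the left end of $a$, with run $m$, let $F_h$ be the final pattern of length $h-m$ which spells $a_{m+1}\ldots a_h$. A square of period $h$ in $ya$ with $j$ letters in $y$, where $1\leq j<h$, has $j\geq h-m$ and makes $F_h$ occur. Squares with $j\geq h$ are excluded by Lemma~\ref{master}. Hence \emph{avoiding all the $F_h$ makes $ya$ nonrepetitive}.

Suppose that the right end of $a$ is a $\lambda$-end. For $h\geq8$ with $p<h+\lambda_h\leq p+q$, let $E_h$ be the pattern saying that $m_h\geq\lambda_h$ at the right end of $ya$. Thus \emph{avoiding all the $E_h$ keeps this end a $\lambda$-end}. Number the positions so that $y$ ends at $0$. There are three cases.
\begin{itemize}
\item If $h<p$, then $E_h$ is needed only when $a$ has period $h$, and it is final of length $h+\lambda_h-p$.
\item If $\lambda_h\leq p\leq h$, then $E_h$ consists of $\lambda_h$ consecutive positions ending at $p-h$.
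\item If $p<\lambda_h$, then $E_h$ occupies $[1-h,p-h]\cup[p-\lambda_h+1,0]$.
\end{itemize}
So $E_h$ starts at $g=\min\{h,h+\lambda_h-p\}$, which strictly increases with $h$. In the last two cases $g\geq7$, and the cost is at most
\begin{equation}\label{cheap}
2^{-\lambda_h}(3/2)^{h-\lambda_h}\leq3^{h/2-3}2^{-h}<1/64.
\end{equation}
In particular, at most one $E_h$ starts at each step, and it costs at most $1/64$ if $g\geq6$.

Call a family of patterns \emph{light} if the following two conditions hold.
\begin{itemize}
\item Its members starting at $g\leq5$ are final, and at most $0,1,3,6$ of them have length at most $2,3,4,5$, respectively.
\item For each $g\geq6$, its members starting at $g$ cost at most $3/32$ in total.
\end{itemize}
To avoid a final pattern it is enough to avoid a suffix of it. We may therefore replace the short members by at most one pattern of length $3$, two of length $4$ and three of length $5$. Then condition (ii) of Lemma~\ref{master} holds, with $1/32$ to spare whenever $g\geq6$.

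\begin{lemma}\label{join}
Let $a$ be a nonempty good word with a $\beta$-end at $a_1$. If $y_1,\ldots,y_q$ are coloured in this order, we can ensure that $ya$ is nonrepetitive and that both its ends are $\lambda$-ends.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{master} to the empty word, with $\ell$ trivial and $N=q$. Every $F_h$ has $h\geq4$ and can be shortened to length $\lfloor h/2\rfloor+1$. These lengths are distinct, as live periods are not consecutive. If $a$ has period $h<p$, then $p-h<\beta_h$, so $E_h$ has length at least $4$. Thus the $F_h$ and $E_h$ form a light family.

For $h\geq8$ we also avoid the pattern saying that $m_h\geq\lambda_h$ at the left end of $ya$. If $h+\lambda_h\leq q$, it occupies $y_{h+1},\ldots,y_{h+\lambda_h}$. If $h<q<h+\lambda_h$, it occupies $y_{q-h+1},\ldots,y_{\lambda_h}$ and $y_{h+1},\ldots,y_q$. At most two such patterns start at any step, and only when $g\geq7$. By~\eqref{cheap} they fit into the spare load.

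For $h\geq q$ the pattern occupies the first $\min\{q,\lambda_h\}$ positions, and we declare it initial. Those with $\lambda_h\leq q$ cost at most $3/128$. If $\lambda_h>q$, the pattern is needed only when $\lambda_h-q\leq m_h<\beta_h$ at the left end of $a$. Then $h$ is live there and $h<24(q-3)$. So these patterns exist only for $q\geq4$, and they cost at most $12(q-3)2^{-q}\leq3/4$. Hence (i) holds as well.
\end{proof}

\begin{lemma}\label{six}
Let $v=v_1v_2\ldots$ be a nonrepetitive word whose left end is a $\mu$-end. By forbidding at most six colours for a letter $c$, we can make $a=cv$ nonrepetitive and the family of the $F_h$ light. If $v$ is good, we can moreover achieve that the right end of $a$ is a $\lambda$-end and that the $F_h$ and $E_h$ together form a light family.
\end{lemma}

\begin{proof}
Here $m_h$ refers to the left end of $v$. We forbid $v_1,v_2,v_3$. For $4\leq h\leq|v|$ introduce a \emph{threat} of colour $v_h$ and \emph{delay} $h-m_h$. The pattern $F_h$ arises only if $c=v_h$, and its length is then the delay minus one.

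If $v$ is good, we also introduce an \emph{extra threat} of colour $v_h$ and delay $\lambda_h-m_h$ whenever $8\leq h<|v|$ and $v$ has period $h$. It is related to $E_h$ in the same way. Since $v$ has a $\beta$-end, $m_h=|v|-h<\beta_h$, so this delay is at least $4$. In particular the right end of $a$ is a $\lambda$-end. The delays of two extra threats differ by at least $3$, so at most one has delay at most $6$. Any $E_h$ not arising from an extra threat starts at $g\geq6$.

By Observation~\ref{obs}(a), if two ordinary threats with periods $d<h<h'$ have delays at most $d$, then
\begin{equation}\label{chain}
h'\geq2h-d+1.
\end{equation}
An ordinary threat of delay at most $3,4,5,6$ has period at most $17,23,31,39$, respectively. For good $v$ these bounds become $11,13,15,17$. The smallest sequences of periods above $d$ allowed by~\eqref{chain} for $d=3,4,5$ are
$$4,6,10,18,\ldots;\qquad 5,7,11,19,35,\ldots;\qquad 6,8,12,20,36,68,\ldots.$$
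Let $N_d$ count all threats, extra ones included, of delay at most $d$. It follows that $N_3\leq3$, $N_4\leq5$ and $N_5\leq6$.

We claim that $N_3=3$ implies $N_4\leq4$. If $v$ is good, then $N_3=3$ forces the period $4$ to be live. So $5$ is not live, and the sequence $6,9,15$ shows that at most three ordinary threats have delay at most $4$. If $v$ is not good, suppose that $N_4=5$. The sequence $6,9,15,27$ shows that both $4$ and $5$ are among the five periods. Then $5$ is live, so the period $4$ has delay $4$. So does the largest of the five, which is at least $19$. If the middle three had delay at most $3$, they would be at least $5,8,14$. The largest would then be at least $14+11+1>23$ by Observation~\ref{obs}(a). This proves the claim.

Call a colour \emph{bad} if it carries a threat of delay at most $3$, or two of delay at most $4$, or four of delay at most $5$. Suppose that four colours are bad, $k\leq3$ of them for the first reason. If $k=3$, then $N_3=3$, and $N_4\geq5$ or $N_5\geq7$. If $k\leq2$, then $N_4\geq6$ or $N_5\geq7$. All of this is impossible, so there are at most three bad colours, and we forbid them. Now $a$ is nonrepetitive, and at most $0,1,3$ patterns have length at most $2,3,4$.

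Next apply~\eqref{chain} with $d=5$ to the left end of $a$, where at most one of the periods $4,5$ is live. It shows that at most six of the $F_h$ have length at most $5$. If $v$ is good, there are at most four of them, and at most one such $E_h$.

Finally, if $F_h$ has length $g\geq6$, then $h<8g$, so its run $h-g$ is less than $7g$. Two such runs $m<m'$ satisfy $m'>2m$ by Observation~\ref{obs}(a). These patterns therefore cost at most $\lfloor\log_2(7g)\rfloor2^{-g}\leq5/64$, and an $E_h$ adds at most $1/64$.
\end{proof}

\subsection{Cut vertices}
We may assume that $G$ is connected. Suppose for now that it contains a cycle. The boundary of a face $f$ is a connected graph whose blocks are cycles and bridges of $G$. If $f$ is bounded, let $C_f$ be the cycle of its boundary which encloses it. If $f$ is unbounded, let $C_f$ be any cycle of its boundary. The other blocks of the boundary \emph{hang} from $C_f$ in a tree-like way, and each hanging cycle is the outer cycle of a block of $G$. Every inner face of a $2$-connected block of $G$ is bounded by $C_f$ for exactly one bounded face $f$ of $G$.

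\begin{lemma}\label{face}
Let all lists have size $7$, and let $C_f$ be split into two sides directed from $s$ to $t$. There are a shuffle of the sides and a strategy for colouring them in this order with the following properties.
\begin{itemize}
\item At most three colours are forbidden for each edge of $C_f$. If a side is a single edge, it comes first and nothing is forbidden for it.
\item Between and after these steps, the strategy colours from their lists all hanging edges and all edges inside hanging cycles.
\item All facial paths of $f$, and of the faces inside hanging cycles, become nonrepetitive.
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on the number of edges mentioned in the second item. If there are none, we take a shorter side first and apply Lemma~\ref{two}(b).

By induction and Lemma~\ref{order}, a hanging cycle together with its interior can be coloured as follows. We split the cycle into two sides between any two of its vertices. Each side is then coloured in order, and we may forbid three colours for each of its edges, since the face on the inside forbids at most three. If one side is a single edge, it is coloured first and we may forbid six colours for it. The process can be paused at any moment. For a bridge we may forbid three colours for each of its two appearances in the boundary walk.

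A hanging block from which nothing further hangs is an \emph{end block}. Cut the boundary walk of $f$ at the tip of each end bridge, and delete the edges of the end cycles. The walk falls into \emph{strands}, possibly empty, one between each two consecutive end blocks. To \emph{extend} a strand, add all but the first edge of the preceding end block and all but the last edge of the following one, whenever these blocks are cycles. A path cannot traverse the whole walk around an end block. So every facial path of $f$ lies in an extended strand.

We colour the strands first and the end cycles afterwards.

\emph{Step 1: hanging parts.} Let $T$ be a union of branches hanging from a vertex $z$. The walk around $T$ begins with a path from $z$ to the first end block, and finishes with a path from the last end block back to $z$. These paths, including an end bridge but not an end cycle, are the two \emph{arms} of $T$. We direct both away from $z$. We claim that $T$ can be coloured, apart from its end cycles, so that each arm obeys any given strategy and all strands between consecutive end blocks of $T$ are good.

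We use induction on the number of blocks of $T$, building each such strand by Lemma~\ref{two}(a). If several branches meet at $z$, treat them one after another. The strand between two of them has the last arm of one branch as its first phase, and the first arm of the next as its second phase.

Now let a single block of $T$ contain $z$. If it is an end cycle, there is nothing to do. If it is a bridge, colour it obeying both strategies and continue from its other end. Otherwise it is a cycle, with further parts hanging from vertices $z_1,\ldots,z_j$ in this order. Split it into two sides from $z$ to $z_j$. The segment from $z$ to $z_1$ begins the first arm of $T$, and the other side begins the last arm. For $i<j$, treat the part at $z_i$ as soon as its side has been coloured up to $z_i$. Treat the part at $z_j$ when the cycle is finished. The strand passing from $z_i$ to $z_{i+1}$ has an arm at $z_i$ as its first phase, and the rest as its second phase. This proves the claim.

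\emph{Step 2: the cycle $C_f$.} Call a vertex of $C_f$ an \emph{attachment} if something hangs from it. Count $s$ and $t$ with the second side, and name the sides so that the second one contains an attachment. If one side is a single edge, we can and do call it the first side. Let $z$ be the last attachment on the second side, and let $Y$ be the segment from $z$ to $t$.

Let $X$ be the part of the boundary walk which leaves $t$ backwards along the first side and continues to the end of its strand. If $z$ is the only attachment, we stop $X$ at $z$ instead. The strand containing $X$ and $Y$ is called \emph{special}. We proceed in the following order, treating hanging parts by Step~1.
\begin{enumerate}
\item Colour the first side. Treat the part at each attachment as soon as it is reached, except that the last one is treated when the side is finished.
\item Colour the second side up to $z$, treating the part at each earlier attachment as soon as it is reached.
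\item Colour $Y$.
\item Treat the part hanging from $z$.
\end{enumerate}
Every nonspecial strand along $C_f$ is then built in two phases. Between two attachments on the same side, the first phase is an arm at the earlier one. For a strand passing through $s$, it is the portion belonging to the first side. We make all these strands good by Lemma~\ref{two}(a).

The word $X$ is also built in two phases, and is finished before (3). Its first phase is the segment of the first side from its last attachment to $t$, or the whole first side if that has no attachment. We make $X$ good, with a $\beta$-end at $t$. In (3) we use Lemma~\ref{join}, so that $YX$ is nonrepetitive and has two $\lambda$-ends.

In (4), one arm prolongs $YX$ at the end where $Y$ begins. Direct the boundary walk of $f$ so that it runs along this arm away from $z$. Number the end blocks $D_1,\ldots,D_k$ in this direction, so that the arm leads to $D_1$. Let $S_i$ be the strand from $D_i$ to $D_{i+1}$, with indices modulo $k$. Thus $S_k$ is special. We colour this arm by Lemma~\ref{restart} followed by Lemma~\ref{master} with $\ell=\mu$. If $D_1$ is a cycle of length $r$, this play also includes the first $r-1$ edges of $D_1$, with $q=r-2$, and it will be completed in Step~3. Otherwise $q=0$.

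If $z$ is the only attachment, then both arms at $z$ belong to $S_k$. No facial path runs from one of them around $C_f$ into the other, as it would visit $z$ twice. We then regard $S_k$ as two separate words, each consisting of $YX$ and one arm. The second arm is also coloured by Lemmas~\ref{restart} and~\ref{master}, with $\ell=\mu$ and $q=0$.

\emph{Step 3: the end cycles.} We take the end blocks in the order $D_1,D_k,D_{k-1},\ldots,D_2$ (just $D_1$ if $k=1$), skipping the bridges. Let $D_i$ be a cycle with consecutive edges $e_1,\ldots,e_r$, where $r\geq3$. Let $U$ and $V$ be the words on the already coloured parts of the extended strands before and after it. Suppose that $U$ and $V$ are nonrepetitive, that the end of $V$ at $D_i$ is a $\mu$-end, and, unless $i=1$, that the end of $U$ at $D_i$ is a $\lambda$-end.

Split $D_i$ into the sides $e_r$ and $e_1\ldots e_{r-1}$, both directed away from the vertex from which $D_i$ hangs. Colour $e_r$ by Lemma~\ref{six} with $v=V$, obtaining a word $a$. Then colour $e_1,\ldots,e_{r-1}$ as a continuation of $U$, using Lemma~\ref{restart} and then Lemma~\ref{master} with $\ell=\mu$ and $q=r-2$. For $i=1$ this is the play described in Step~2. We avoid the patterns $F_h$. If $i=1$ and $k\geq2$, then $V=S_1$ is good, and we avoid the $E_h$ as well. The family is light and $\sum_{h\geq18}2^{-\mu_h}<1/32$, so condition (ii) holds. As a result, the words on $Ue_1\ldots e_{r-1}$ and on $e_2\ldots e_rV$ are nonrepetitive.

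It remains to verify the assumptions on the ends. After Step~2, every strand $S_i$ with $i<k$ has two $\lambda$-ends, and the end of $S_k$ at $D_k$ is a $\mu$-end. For $i\geq2$, the strand $S_i$ is prolonged into $D_{i+1}$ before $D_i$ is coloured. Its end at $D_i$ then stays a $\mu$-end by Observation~\ref{obs}(c). If $S_k$ consists of two words, as it does when $k=1$, the one at $D_k$ is not affected at all. Finally, for $k\geq2$ the strand $S_1$ is prolonged into $D_1$ first, and its end at $D_2$ stays a $\lambda$-end because the $E_h$ are avoided.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $G$ be connected. If $G$ is a tree, regard it as hanging from one of its leaves. Apply Step~1 above, with both arms built by Lemma~\ref{two}(a). Every facial path lies in an arm or in a strand between two consecutive end bridges, so it is nonrepetitive.

Otherwise let $f$ be the unbounded face, let $B$ be the block with outer cycle $C_f$, and let $st$ be an edge of $C_f$. Orient $B$ from $s$ to $t$. Lemma~\ref{face} provides a shuffle and a strategy for every face of $B$, and both faces containing $st$ take this edge first. By Lemma~\ref{order}, one order of $E(B)$ extends all the shuffles. We colour the edges of $B$ in this order. At most six colours are forbidden for each of them, so its list contains an available one. The strategies colour the rest of $G$ and make every facial path nonrepetitive.
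\end{proof}

\section{Concluding remarks}
The order in which the edges are coloured depends only on the plane graph, and each list is inspected only when its edge is coloured. Theorem~\ref{main} thus remains true if the lists are revealed in this order by an adversary who has seen all the earlier colours.

We have not determined the largest value of $\pi'_{fl}$ over plane graphs. The cycle $C_5$ needs four colours, so this value lies between $4$ and $7$. The same example shows that a face cannot always manage with two forbidden colours per edge, although a word growing in one direction can~\cite{Rosenfeld}. Hence $7$ is the best bound obtainable when every face plays on its own with one common allowance. To reach $6$ in this way, one would have to arrange that the two faces at an edge never need a third forbidden colour at the same time.

\end{document}
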